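\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\cHFL}{\mathcal{HFL}}
\newcommand{\e}{\mathbf e}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\d}{\partial}

\title{Link Floer homology, saddle graphs, and nonformal L-space links}
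\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the link Floer complex of a three-component L-space link is determined by its $H$-function and one bit for each finite component of a graph built from that function. We compute these bits for an infinite family of iterated cables of the Borromean rings, extending the computation of Hendricks, Stoffregen and Zemke. When the graph is finite, the bits add up to Milnor's triple linking number modulo two. We also construct hyperbolic L-space links with nonformal complex and any number $n\ge3$ of components, and we show that the Gorsky--N\'emethi spectral sequence need not collapse when $n\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we describe the link Floer complex of every three-component L-space link up to finitely many bits, and we compute those bits for an infinite family of links which starts with the Borromean rings $\cB$. For an $n$-component link $L\subset S^3$, the complex $\cCFL(L)$ is taken over $\cR_n=\bF[W_1,Z_1,\dots,W_n,Z_n]$, where $\bF=\Z/2$.

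We begin with the model complexes. Let $L$ be a three-component L-space link. Its homology $M=\cHFL(L)$ is encoded by the $H$-function, which is defined on a translate of $\Z^3$ and is computable from the Alexander polynomials of $L$ and its sublinks \cite{GN}. Call a unit square of the lattice a \emph{saddle} if $H$ is not affine on its four vertices. The \emph{saddle graph} has one edge for each saddle, joining the two unit cubes that contain it. Let $\Pi$ be the set of its finite components. For $\Gamma\in\Pi$, let $\d\Gamma$ be the mod $2$ boundary of the union of the cubes of $\Gamma$. Let $\kappa(\Gamma)\in\bF$ count the squares of $\d\Gamma$ which are parallel to the first two axes and on which $H$ strictly decreases in both directions.

To a function $\epsilon\colon\Pi\to\bF$ we assign a free complex
\[
\cC(H,\epsilon)=(\cR_3\otimes M\otimes\Lambda,\ \d_{\mathrm{Kos}}+d_3+d_5).
\]
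Here $\Lambda$ is an exterior algebra on six generators, and $\d_{\mathrm{Kos}}$ alone gives the Koszul resolution of $M$. The map $d_3$ is the coboundary of a function on squares whose sum over each $\d\Gamma$ is $\epsilon(\Gamma)$, and $d_5$ is any solution of one linear equation. Section~\ref{sec:three} gives the details.

\begin{thm}\label{thm:classify}
Every three-component L-space link $L$ has an invariant $\omega_L\in\bF^\Pi/\bF\kappa$ such that
\[
\cCFL(L)\simeq\cC(H_L,\epsilon)
\]
over $\cR_3$ for each representative $\epsilon$ of $\omega_L$. Two such links with the same $H$-function have homotopy equivalent complexes if and only if their invariants agree. The complex is formal, that is, homotopy equivalent to a free resolution of its homology, if and only if $\omega_L=0$.
\end{thm}

\begin{thm}\label{thm:cables}
Let $L$ be obtained from $\cB$ by a finite sequence of steps, each replacing a component by its $(p,pk+1)$-cable, where $p\geq2$ and $k$ is sufficiently large in terms of $p$ and the link being cabled. Then $L$ is an L-space link, $|\Pi|$ is the product of the numbers $p$, $\kappa=0$, and
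\[
\cCFL(L)\simeq\cC(H_L,\mathbf 1),
\]
where $\mathbf 1$ is the constant function. In particular, $\cCFL(L)$ is not formal.
\end{thm}

\begin{rem}
The question of whether L-space links have formal complexes was raised in \cite{BLZ}. The following was known.
\begin{enumerate}
\item Formality holds for L-space knots \cite{OSLens}, for plumbed L-space links \cite{BLZ}, and for two-component L-space links \cite{CZZ}.
\item Hendricks, Stoffregen and Zemke \cite{HSZ} proved that $\cCFL(\cB)$ is not formal. They identified it as the unique nontrivial deformation of a free resolution, and wrote it down on $64$ generators. Their proof uses Macaulay2 and the fact that $\cB$ is alternating.
\end{enumerate}
Their result is the case of Theorem~\ref{thm:cables} with no cabling steps. We follow their strategy of deforming a resolution, but we compute the obstruction groups by hand, as the cohomology of cubical complexes.
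\end{rem}

The sum of the bits is a classical invariant.

\begin{thm}\label{thm:milnor}
Let $L$ be a three-component L-space link whose two-component sublinks have vanishing Alexander polynomial. Then the saddle graph is finite, and
\[
\sum_{\Gamma\in\Pi}\omega_L(\Gamma)\equiv\mu_{123}(L)\pmod 2.
\]
Hence $\cCFL(L)$ is not formal if $\mu_{123}(L)$ is odd, and it is determined by $H_L$ if the saddle graph is connected.
\end{thm}

\subsection{Links with more components}

The class $\omega_L$ is defined for any number of components, and it is the first obstruction to formality.

\begin{thm}\label{thm:hyperbolic}
For every $n\ge3$ there is a hyperbolic $n$-component L-space link $\cB_n$ whose link Floer complex is not formal. Here $\cB_3=\cB$, and for $n\geq4$ no sublink of $\cB_n$ is the Borromean rings.
\end{thm}

\begin{proof}[Proof sketch]
The link involution squares to the composite of the Sarkar maps. In our cubical model this identity becomes an equation between cochains, which evaluates $\omega_L$ on any centrally symmetric box whose boundary has no saddles. The link $\cB_n$ is a chain together with its axis, and its $H$-function has such a box on which the value is $1$.
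\end{proof}

For any L-space link, Gorsky and N\'emethi constructed a spectral sequence which converges to $\mathit{HFL}^-$ and whose $E^2$ page depends only on $H$ \cite[Theorem 1.5.1]{GN}. They proved that it collapses at $E^2$ for $n\le3$ and for algebraic links, and left the general case open.

\begin{thm}\label{thm:GN}
For every $n\ge5$ there is an oriented $n$-component L-space link whose Gorsky--N\'emethi spectral sequence has a nonzero $d_3$ differential.
\end{thm}

We do not know whether $H_L$ always determines $\omega_L$, or whether the spectral sequence always collapses when $n=4$. For $n\ge4$ we show that the first obstruction of $\cB_n$ is nonzero, but we do not compute the whole complex.

\subsection{Organization}
Section~\ref{sec:background} lists the facts we use from link Floer homology, and Section~\ref{sec:algebra} defines $\omega_L$. Theorem~\ref{thm:classify} is proved in Section~\ref{sec:three}, Theorem~\ref{thm:milnor} in Section~\ref{sec:iota}, and Theorem~\ref{thm:cables} in Section~\ref{sec:cables}. Section~\ref{sec:chains} contains the proofs of Theorems~\ref{thm:hyperbolic} and~\ref{thm:GN}.

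\section{Background on link Floer homology}\label{sec:background}

Let $L=K_1\cup\dots\cup K_n$ be an oriented link. The complex $\cCFL(L)$ of \cite{OSLinks} has Maslov gradings $\gr_{\mathbf w},\gr_{\mathbf z}$, and an Alexander grading $A$ with values in
\[
\bH(L)=\prod_i\bigl(\Z+\tfrac12\lk(K_i,L\setminus K_i)\bigr).
\]
In place of the Maslov gradings we use the \emph{height} $-\frac12(\gr_{\mathbf w}+\gr_{\mathbf z})$. The differential and each variable raise height by $1$, and $A(Z_i)=-A(W_i)=\e_i$. All maps are homogeneous, and homotopy equivalences preserve the gradings.

The products $W_iZ_i$ all act on $M=\cHFL(L)$ by the same map $U$. The link is an L-space link exactly when each Alexander graded piece of $M$ is a copy of $\bF[U]$ \cite{Liu}. In that case the \emph{generator} $m_s$ in Alexander grading $s$ has $\gr_{\mathbf w}=-2H(s)$, so its height is
\[
h(s)=2H(s)+s_1+\dots+s_n.
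\]
The elements $U^jm_s$ form a basis of $M$. A basis element is determined by its Alexander grading and height, and each variable sends basis elements to basis elements.

We use the following facts about L-space links; see \cite{BG,GN,Liu,MO,OSLinks}.
\begin{enumerate}
\item[(H1)] We have $h(-s)=h(s)$, and $h$ changes by $\pm1$ along each lattice edge.
\item[(H2)] Sublinks are L-space links. For $N\gg0$, the part of $\cCFL(L)$ with $A_i=\pm N$ is the complex of $L\setminus K_i$ with an extra free basepoint. It therefore receives a quasi-isomorphism from $\cCFL(L\setminus K_i)$ which is linear over the remaining variables and shifts $A_j$ by $\pm\frac12\lk(K_i,K_j)$. For $s_i\gg0$, $H_L(s)$ is the value of $H_{L\setminus K_i}$ at the corresponding point.
\item[(H3)] The generating function
\[
\chi_L=\sum_s\ \sum_{I\subset\{1,\dots,n\}}(-1)^{|I|-1}H\Bigl(s-\sum_{i\in I}\e_i\Bigr)t^s
\]
equals $\pm(t_1\cdots t_n)^{1/2}\Delta_L$ if $n\geq2$, and $\Delta_L/(1-t^{-1})$ if $n=1$.
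\item[(H4)] If a link has an integral framing for which the surgery on each sublink is an L-space with positive framing determinant, then it is an L-space link \cite[Lemma 2.6]{Liu}.
\item[(H5)] The $H$-function is additive under split union. The complex of a connected sum is the tensor product over the two variables of the common component. The complex of the positive Hopf link resolves the module
\[
M_{\mathrm{Hopf}}=\langle a,b\mid W_1a=Z_2b,\ W_2a=Z_1b\rangle,\qquad A(a)=-A(b)=(\tfrac12,\tfrac12).
\]
This module is free over $\bF[W_1,Z_1]$, with one basis element for each value of $A_2$. So connected sum with a Hopf link preserves the class of L-space links.
\end{enumerate}

Finally, every link has a \emph{link involution} $\iota\colon\cCFL(L)\to\cCFL(L)$. It is a homotopy equivalence which exchanges $W_i$ and $Z_i$, preserves height, and negates $A$. Its square is induced by a full twist along each component, so by \cite[Theorem B]{ZemQuasi},
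\begin{equation}\label{eq:sarkar}
\iota^2\simeq\prod_{i=1}^n(1+\Phi_i\Psi_i).
\end{equation}
Here $\Phi_i$ and $\Psi_i$ are the formal derivatives of the differential with respect to $W_i$ and $Z_i$. See \cite{HM}, \cite[Section 15]{HHSZ} and \cite[Section 6.1]{HSZ}.

\section{Tools from homological algebra}\label{sec:algebra}

In this section $L$ is an $n$-component L-space link, $C=\cCFL(L)$, and $M=H_*(C)$.

\subsection{Koszul duality}

Let $\cV=\{W_1,Z_1,\dots,W_n,Z_n\}$. We use the same letter for a subset $F\subset\cV$ and for the product of its elements. Let $\Lambda$ be the exterior algebra on generators $\theta_v$, $v\in\cV$, of height $0$ and Alexander grading $-A(v)$, and put $\theta_F=\prod_{v\in F}\theta_v$. For a differential $\Lambda$-module $(N,d)$, set
\[
\cK(C)=\Bigl(C\otimes\Lambda,\ \d+\sum_v v\,\theta_v\Bigr),\qquad
\cF(N)=\Bigl(\cR_n\otimes N,\ d+\sum_v v\otimes\theta_v\Bigr).
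\]
These are the functors of \cite{BGG}. Parts (1) and (2) below are a version of the deformation lemma in \cite[Section 3.2]{HSZ}.

\begin{lem}\label{lem:koszul}
\begin{enumerate}
\item $\cF(\cK(C))\simeq C$ over $\cR_n$.
\item $\cK(C)$ is $\Lambda$-linearly homotopy equivalent to a \emph{minimal model} $(M\otimes\Lambda,\,d_1+d_2+\cdots)$, where $d_j$ raises exterior degree by $j$ and $d_1=\sum_v v\,\theta_v$.
\item On $\cK(C)$, the maps $\Phi_i$ and $\Psi_i$ are $\Lambda$-linearly homotopic to multiplication by $\theta_{W_i}$ and $\theta_{Z_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $\cF(\cK(C))$ is the tensor product of $C$ with the Koszul resolution of the diagonal bimodule. As a complex of left modules, this resolution retracts onto a copy of $\cR_n$ in top exterior degree, by a homotopy that lowers exterior degree. The differential of $C$ preserves exterior degree. So the perturbation lemma \cite{Crainic} applies, and it returns $C$ with its own differential.

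(2) Choose an $\bF$-linear deformation retraction of $C$ onto $M$, tensor it with $\Lambda$, and perturb by the nilpotent map $\sum v\,\theta_v$.

(3) Fix a basis of $C$, and let $D_v$ differentiate coefficients with respect to $v$. The commutator of $D_{W_i}$ with the differential of $\cK(C)$ is $\Phi_i+\theta_{W_i}$, and similarly for $Z_i$.
\end{proof}

\subsection{A cubical model for deformations}

Let $\cY^\infty$ be the cubical complex with one cube $(x,F)$ of dimension $|F|$ for each basis element $x$ of $M[U^{-1}]$ and each $F\subset\cV$. Its vertices are the elements $F'x$ with $F'\subset F$, and
\[
\d(x,F)=\sum_{v\in F}\bigl((x,F\setminus v)+(vx,F\setminus v)\bigr).
\]
All chains and cochains have coefficients in $\bF$. Let $\cY$ be the subcomplex of cubes with $x\in M$. Let $\cY_a\subset\cY$ consist of the cubes with $Fx\notin U^aM$, and put $X=\cY_1$.

\begin{lem}\label{lem:cubical}
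\begin{enumerate}
\item $\cY^\infty\cong\R^{2n}/\Z^{n-1}$, and the inclusion $\cY\subset\cY^\infty$ is a homotopy equivalence.
\item The Alexander grading identifies $X$ with the union of the lattice cubes in $\R^n$, of all dimensions, on which $h$ is affine.
\item Consider $\Lambda$-linear endomorphisms of $M\otimes\Lambda$ which preserve $A$, raise exterior degree by $j$, and raise height by $e$. They vanish if $j-e$ is odd. If $j-e=2a$, they form the cochain group $C^j(\cY,\cY_a)$, and the commutator with $d_1$ is the coboundary $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $\Z^{2n}$ of Laurent monomials acts transitively on the vertices, and the stabilizer is generated by the ratios $W_iZ_i/W_jZ_j$. The preimage of $\cY$ in $\R^{2n}$ is a nonempty union of translates of the positive orthant. It is contractible, because translation in the direction $(1,\dots,1)$ preserves it and carries any compact subset into one orthant.

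(2) A cube lies in $X$ exactly when all its vertices are generators $m_s$. Then $F$ contains no pair $\{W_i,Z_i\}$, and $h$ increases by $1$ in each direction of $F$. Conversely, a lattice cube on which $h$ is affine arises in this way from its lowest vertex.

(3) The gradings force such a map to have the form
\[
x\mapsto\sum_{|F|=j}\xi(x,F)\,U^{-a}Fx\;\theta_F,\qquad \xi(x,F)\in\bF.
\]
It takes values in $M\otimes\Lambda$ exactly when $\xi$ vanishes on $\cY_a$. The two composites with $d_1$ give the two sums in the formula for $\d(x,F)$.
\end{proof}

Thus the differential of a minimal model is $d=d_1+d_3+d_5+\cdots$, with $d_{2a+1}\in C^{2a+1}(\cY,\cY_a)$, and $d^2=0$ gives $\delta d_3=0$. We define
\[
\omega_L=[d_3]\in H^3(\cY,X)\cong H^3(\cY^\infty,X).
\]
We pair $\omega_L$ with $3$-chains of $\cY^\infty$ whose boundary lies in $X$.

\subsection{Naturality}

Let $L'$ be a second L-space link, with primes marking the associated objects. A map $\pi$ from the components of $L$ to those of $L'$ gives a ring map $W_i\mapsto W_{\pi(i)}$, $Z_i\mapsto Z_{\pi(i)}$. Let $\psi\colon C\to C'$ be a $\pi$-linear homogeneous chain map which is nonzero on homology. Any two basis elements of $M$ have a common monomial multiple, so $\psi_*$ sends every basis element to a basis element. It induces a map $\phi$ of cubical chain complexes, sending $(x,F)$ to $(\psi_*x,\pi F)$ if $\pi$ is injective on $F$ and to $0$ otherwise.

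\begin{lem}\label{lem:natural}
Let $P$ be a $3$-chain in $\cY^\infty$ with boundary in $X$. If $\psi_*$ sends each vertex of $\d P$ to a generator of $M'$, then $\langle\omega_L,P\rangle=\langle\omega_{L'},\phi P\rangle$.
\end{lem}

\begin{proof}
Regard $C'$ as an $\cR_n$-module through $\pi$. Its Koszul complex is obtained from $\cK(C')$ by the change of rings $\theta_{v'}\mapsto\sum_{\pi v=v'}\theta_v$, and the same change of rings gives a minimal model. Then $\psi$ induces a $\Lambda$-linear chain map $\psi_*+\eta+\cdots$ of minimal models. As in Lemma~\ref{lem:cubical}, $\eta$ is a $2$-cochain on $\cY$ which vanishes on $(x,F)$ unless $\psi_*(Fx)\in UM'$. In exterior degree $3$, the chain map equation reads
\[
d_3+\phi^*d_3'=\delta\eta.
\]
After adding a boundary, we may assume that $P$ lies in $\cY$. The claim follows because $\eta$ vanishes on $\d P$.
\end{proof}

With $\pi$ the identity, the displayed equation shows that $\omega_L$ depends only on the homotopy type of $C$. If $C$ is formal, we may apply it to a quasi-isomorphism $C\to M$. Since $\cK(M)=(M\otimes\Lambda,d_1)$, this gives $\omega_L=0$.

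\subsection{Boxes}

A \emph{box} $Q$ is a product of three nondegenerate lattice intervals along three coordinate axes, with the other coordinates fixed. It is \emph{clean} if no square of $\d Q$ is a saddle.

On the boundary of a clean box, the increment of $h$ along an edge depends only on the projection of that edge to its own axis, since edges with the same projection are joined by a belt of squares. Hence there is a unique function $f$ on $Q$ which is a sum of three functions of one variable and agrees with $h$ on $\d Q$. Sending $s$ to the vertex of Alexander grading $s$ and height $f(s)$ lifts $Q$ to a $3$-chain $\widetilde Q$ of $\cY^\infty$ with boundary in $X$. We call
\[
\omega_L(Q)=\langle\omega_L,\widetilde Q\rangle\in\bF
\]
the \emph{charge} of $Q$.

\section{Three-component complexes}\label{sec:three}

Throughout this section $n=3$, so $\cY$ has the homotopy type of a $2$-torus.

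\begin{lem}\label{lem:groups}
We have $H^3(\cY,X)\cong\bF^\Pi/\bF\kappa$ and $H^5(\cY,\cY_2)=H^6(\cY,\cY_2)=0$.
\end{lem}

\begin{proof}
A $2$-cycle in $\R^3$ bounds a unique finite set of unit cubes. The cycle contains no saddle exactly when this set is a union of finite components of the saddle graph and of cubes of $X$. So the cycles $\d\Gamma$ form a basis of $H_2(X)$, and $H^2(X)=\bF^\Pi$.

The exponents of $W_1$ and $W_2$ define a homotopy equivalence $\cY^\infty\to(\R/\Z)^2$. Hence $H^2(\cY)$ is generated by the cocycle counting squares with $F=\{W_1,W_2\}$, and this cocycle restricts to $\kappa$. The exact sequence of the pair gives the first claim.

For the second claim, it is enough to show that $H_j(\cY_2)=0$ for $j\ge4$. If $(x,F)$ lies in $\cY_2$, then $F$ contains at most one pair $\{W_i,Z_i\}$, so $|F|\le4$. If $F$ is the disjoint union of $\{W_i,Z_i\}$ and $F'$, then $(x,F)$ lies in $\cY_2$ exactly when $(x,F')$ lies in $X$. Every $4$-cube is of this form for a unique $i$.

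Given a $4$-cycle, consider the faces which contain the $i$th pair. Their cancellation says that the corresponding squares $(x,F')$ form a $2$-cycle in $X$. All these squares are perpendicular to $\e_i$, and a finite $2$-cycle in a union of parallel planes is zero. So the $4$-cycle is zero.
\end{proof}

We can now define $\cC(H,\epsilon)$. Choose a $2$-cocycle $b$ on $X$ with $b(\d\Gamma)=\epsilon(\Gamma)$ for each $\Gamma\in\Pi$. Extend it by zero to $\cY$, and put $d_3=\delta b$. The composite $d_3^2$ lies in the top-dimensional group $C^6(\cY,\cY_2)$. By Lemma~\ref{lem:groups}, there is a $d_5\in C^5(\cY,\cY_2)$ with $\delta d_5=d_3^2$. Then $d_1+d_3+d_5$ squares to zero, and we set
\[
\cC(H,\epsilon)=\cF(M\otimes\Lambda,\ d_1+d_3+d_5).
\]

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
We view $\omega_L$ in $\bF^\Pi/\bF\kappa$ using Lemma~\ref{lem:groups}. Suppose that $\epsilon$ represents it, and let $d_3,d_5$ be as above. Let $d_1+d_3'+d_5'$ be the differential of a minimal model for $L$. There are no further terms, since $\Lambda$ has six generators.

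We have $d_3+d_3'=\delta\eta$ for some $\eta\in C^2(\cY,X)$. After conjugating the minimal model by $1+\eta$, we may assume that $d_3'=d_3$. Then $d_5+d_5'$ is a cocycle, so it equals $\delta\eta'$ for some $\eta'\in C^4(\cY,\cY_2)$. After conjugating by $1+\eta'$, the two differentials agree. Lemma~\ref{lem:koszul} now gives $\cCFL(L)\simeq\cC(H_L,\epsilon)$.

If $\omega_L=0$, we may take $b=0$ and $d_5=0$, which gives the Koszul resolution of $M$. The remaining implications were noted after Lemma~\ref{lem:natural}.
\end{proof}

If $Q$ is a clean box, then $\d Q$ is homologous in $X$ to the sum of the cycles $\d\Gamma$ with $\Gamma\subset Q$. It also bounds $\widetilde Q$ in $\cY^\infty$. Therefore
\begin{equation}\label{eq:boxsum}
\sum_{\Gamma\subset Q}\kappa(\Gamma)=0\qquad\text{and}\qquad \sum_{\Gamma\subset Q}\omega_L(\Gamma)=\omega_L(Q).
\end{equation}

\begin{cor}\label{cor:formal}
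Each $\Gamma\in\Pi$ determines a nonempty set of terms of $\Delta_L$ whose sum is divisible by $(t_1-1)(t_2-1)(t_3-1)$, and these sets are disjoint. In particular $\Pi$ is finite, and $\cCFL(L)$ is formal if there is no such set of terms.
\end{cor}

\begin{proof}
By (H3), the coefficients of $\Delta_L$ are the third mixed differences of $H$ on the unit cubes. Take the nonzero terms coming from cubes of $\Gamma$. Each is the difference of the second mixed differences on two opposite faces, and these are nonzero exactly on saddles. So the sum over the cubes of $\Gamma$ in any column parallel to an axis telescopes to zero, which gives the divisibility. The cube at the end of a maximal column of saddles contributes a nonzero term.
\end{proof}

For example, the mirror of the hyperbolic link $L7a7$ is an L-space link with Alexander polynomial $uvw-uv-uw+2u-2vw+v+w-1$ \cite[Section 1]{Liu}. A nonzero multiple of $(u-1)(v-1)(w-1)$ has at least eight terms, and this polynomial does not vanish at $u=1$. So the complex of this link is formal.

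\section{The link involution}\label{sec:iota}

Hendricks and Manolescu \cite{HM} used the square of the knot involution to constrain its form near Alexander grading zero. We use \eqref{eq:sarkar} to constrain the differential. Here $n$ is arbitrary.

Let $\sigma$ be the involution of $\cY^\infty$ which negates $A$, preserves height, and exchanges $W_i$ with $Z_i$. By (H1), it preserves $\cY$ and $X$. Let $c$ be the $2$-cocycle on $\cY^\infty$ counting the squares for which $F$ is a pair $\{W_i,Z_i\}$; it vanishes on $X$. We write $\equiv$ for equality of chains modulo chains in $X$.

\begin{lem}\label{lem:involution}
Let $D$ be a $2$-chain and $P$ a $3$-chain in $\cY^\infty$ with $\d D\equiv0$ and $\d P\equiv D+\sigma D$. Then
\[
\langle\omega_L,P+\sigma P\rangle=\langle c,D\rangle.
\]
\end{lem}

\begin{proof}
Extend $\iota$ to $\cK(C)$ by exchanging $\theta_{W_i}$ and $\theta_{Z_i}$, and transfer it to a minimal model. The gradings force $\iota$ to act on $M$ by $\sigma$. So the transferred map is $\sigma\circ(1+\eta+\cdots)$ with $\eta\in C^2(\cY,X)$. Since it is a chain map,
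\[
d_3+\sigma^*d_3=\delta\eta.
\]
Its square is $1+(\eta+\sigma^*\eta)+\cdots$. By \eqref{eq:sarkar} and Lemma~\ref{lem:koszul}(3), the square is homotopic to $\prod_i(1+\theta_{W_i}\theta_{Z_i})=1+c+\cdots$. The leading term of the homotopy is a cochain $\zeta\in C^1(\cY,X)$, and
\[
\eta+\sigma^*\eta=c+\delta\zeta.
\]
If $D$ and $P$ lie in $\cY$, we conclude that
\[
\langle d_3,P+\sigma P\rangle=\langle\eta,\d P\rangle=\langle\eta+\sigma^*\eta,D\rangle=\langle c,D\rangle.
\]

In general, $H_*(\cY^\infty,\cY)=0$, so there is a $3$-chain $S$ such that $D+\d S$ lies in $\cY$. Replace $D$ by $D+\d S$ and $P$ by $P+S+\sigma S$. Now $\d P$ lies in $\cY$, so we can move $P$ into $\cY$ by adding a boundary. These changes preserve the hypotheses and both sides of the formula.
\end{proof}

\begin{prop}\label{prop:central}
Suppose that $\bH(L)=\Z^n$ and that $Q=\prod_{i=1}^3[-a_i,a_i]\times\{0\}$ is a clean box, with associated function $f$. Then, modulo $2$,
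\[
\omega_L(Q)=\frac{h(0)-f(0)}2=\sum_{I\subset\{1,2,3\}}H\Bigl(\sum_{i\in I}a_i\e_i\Bigr).
\]
\end{prop}

\begin{proof}
By uniqueness, $f(-s)=f(s)$. Let $P$ and $D_0$ be the lifts, using $f$, of $Q\cap\{s_3\ge0\}$ and $Q\cap\{s_3=0,\ s_2\ge0\}$. Then $P+\sigma P=\widetilde Q$ and $\d P\equiv D_0+\sigma D_0$. Also $\d D_0\equiv\ell_f$, where $\ell_f$ is the lift, using $f$, of the segment from $-a_1\e_1$ to $a_1\e_1$. The lift $\ell_h$ of this segment using $h$ lies in $X$.

Both $\ell_f$ and $\ell_h$ lie in the plane tiled by the squares $(x,\{W_1,Z_1\})$ with $A(x)\in\Z\e_1$. The region $D_1$ between them is $\sigma$-invariant, and it contains $|h(t\e_1)-f(t\e_1)|/2$ squares centered over $t\e_1$. The chain $D=D_0+D_1$ therefore satisfies the hypotheses of Lemma~\ref{lem:involution}.

The cocycle $c$ vanishes on $D_0$ and counts the squares of $D_1$. The contributions of $t$ and $-t$ cancel for $t\neq0$, which proves the first equality. For the second, take the alternating sum of $(h-f)/2$ over the eight points $\sum_{i\in I}a_i\e_i$. All of them except $0$ lie on $\d Q$, and the alternating sums of $f$ and of $s_1+s_2+s_3$ vanish.
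\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:milnor}]
The linking numbers vanish by the Torres formula. By (H3), the two-component sublinks have no saddles. By (H1) and (H2), a sufficiently large box $Q$ centered at $0$ is then clean and contains the whole saddle graph.

The Torres formula also gives $\chi_L=\Delta'\cdot\prod_i(t_i-1)$ for a symmetric Laurent polynomial $\Delta'$. Cochran's theorem \cite{Cochran} says that $\Delta'(1,1,1)=\pm\mu_{123}^2$; see also \cite[Section 3]{GLLM}.

By (H3), the last sum in Proposition~\ref{prop:central} is congruent to the sum of the coefficients of $\chi_L$ with all $s_i\ge1$. This telescopes to the constant coefficient of $\Delta'$, up to sign. By symmetry, that coefficient is congruent to $\Delta'(1,1,1)$. The formula now follows from \eqref{eq:boxsum}, and the last two assertions follow from Theorem~\ref{thm:classify}.
\end{proof}

For the Borromean rings, $h(s)=|s_1|+|s_2|+|s_3|$ when $s\neq0$, and $h(0)=2$ \cite[Example 3.14]{GLLM}. The saddles are the twelve squares containing the origin. So the saddle graph is connected, and it lies in the clean box $[-1,1]^3$, which has charge $1$ by Proposition~\ref{prop:central}.

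\section{Cables of the Borromean rings}\label{sec:cables}

The involution only sees boxes centered at the origin. To reach the other boxes of a cable, we pass through a link of parallel copies.

Let $L=K\cup L'$ be a three-component L-space link with zero linking numbers and finite saddle graph. Write its lattice points as $(r,s)\in\Z\times\Z^2$, and put $g(r,s)=h_L(r,s)-h_{L'}(s)$. By (H1) and (H2), there is an $a$ such that $g(r,s)=|r|$ whenever $|r|\ge a$.

Fix $p\geq2$ and a large $k>2a$, and put $q=pk+1$. Let $L^\parallel$ be the result of replacing $K$ by $p$ parallel copies with pairwise linking number $k$. Let $L^c$ be the result of replacing $K$ by its $(p,q)$-cable. Put $c_j=k(j-\frac{p+1}2)$ for $1\le j\le p$. For $t\in\Z$, let $\gamma(t)=(\gamma_1(t),\dots,\gamma_p(t))$ be the unique point of $(\Z+c_1)^p$ with coordinate sum $t$ and
\[
\gamma_1(t)\ge\dots\ge\gamma_p(t)\ge\gamma_1(t)-1.
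\]

\subsection{The $H$-functions}

The following lemma adapts arguments of \cite{GH} and \cite{BG}.

\begin{lem}\label{lem:cableH}
Both $L^\parallel$ and $L^c$ are L-space links. The function $h_{L^\parallel}$ is symmetric in $r_1,\dots,r_p$, and for $r_1\ge\dots\ge r_p$ we have
\[
h_{L^\parallel}(r_1,\dots,r_p,s)=h_{L'}(s)+\sum_{j=1}^pg(r_j-c_j,s).
\]
Moreover, $h_{L^c}(t,s)=h_{L^\parallel}(\gamma(t),s)$.
\end{lem}

\begin{proof}
Surgery with framing $k+1$ on $i\geq1$ of the parallel copies is $(k+1/i)$-surgery on $K$. Similarly, $pq$-surgery on the cable is the connected sum of a lens space with $(k+1/p)$-surgery on $K$. Combined with large surgery on any sublink of $L'$, these are L-spaces, by the exact triangle applied to the slopes $k$ and $\infty$. So (H4) applies.

We prove the formulas by induction on the number of components, allowing $L'$ to be replaced by a sublink. The proposed functions satisfy (H1), because at most one summand $g(r_j-c_j,s)$ depends on $s$. By induction, they have the limits required by (H2).

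We next compute the generating functions in (H3), suppressing the variables of $L'$. In the first formula, lowering two coordinates with different values has independent effects, so only points with $r_1=\dots=r_p$ contribute. At such a point, lowering $i$ coordinates changes the last $i$ summands. With $T=t_1\cdots t_p$, we obtain
\[
\chi_L(T)\sum_{j=1}^p(-1)^{p-j}\binom{p-1}{p-j}T^{c_j}=\chi_L(T)\,(T^{k/2}-T^{-k/2})^{p-1}.
\]
In the second formula, the step of $\gamma$ which raises $\gamma_j$ to $r$ ends at the parameter $pr-p+j$. We obtain $\chi_L(t^p)\sum_jt^{pc_j-p+j}$, which is a monomial times $\chi_L(t^p)(t^{pq}-1)/(t^q-1)$.

By the cabling formula for Alexander polynomials \cite{EN}, these are $\chi_{L^\parallel}$ and $\chi_{L^c}$ up to sign and a monomial. The symmetry in (H1) fixes the monomial. Whichever sign occurs, the true and the proposed $H$-functions differ by an even-valued function which vanishes when a coordinate is large. By (H1), this difference changes by at most $1$ along an edge, so it is zero.
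\end{proof}

\subsection{Comparing charges}

Let $\pi$ send the parallel copies to the cable and fix the components of $L'$.

\begin{lem}\label{lem:band}
There is a $\pi$-linear chain map $\psi\colon\cCFL(L^\parallel)\to\cCFL(L^c)$ which is nonzero on homology, preserves height, and sends Alexander grading $(r_1,\dots,r_p,s)$ to $(\sum r_j,s)$.
\end{lem}

\begin{proof}
Attaching $p-1$ bands gives a planar cobordism in $S^3\times[0,1]$ from the parallel copies to the cable. Add product annuli for $L'$. Divide each of these three surfaces into one $\mathbf w$-disk and one $\mathbf z$-disk, each meeting every boundary circle of that surface in one arc. Let $\psi$ be the resulting link cobordism map of \cite{ZemTQFT}, precomposed with the identification of variables given by $\pi$.

On each surface the two regions have equal Euler characteristic, so the grading formulas of \cite{ZemGr} show that $\psi$ is homogeneous with no Alexander shift. After all $Z$ variables are set to $1$, the link cobordism map becomes the graph cobordism map of a spine of the $\mathbf w$-region \cite{ZemTQFT,ZemGr}. This spine consists of two arcs and a tree with $p$ incoming ends and one outgoing end.

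Precomposing with free stabilizations at $p-1$ of these ends turns them into trivial strands, which may be deleted \cite{ZemGraph}. What remains is the map of three arcs, which is an isomorphism. Since free stabilization preserves the top class of $\mathit{HF}^-(S^3)$, the graph map sends the top class to the top class. Hence $\psi$ is nonzero on homology and preserves $\gr_{\mathbf w}$, and so it preserves height.
\end{proof}

\begin{prop}\label{prop:transport}
Let $Q=I\times Q'$ be a clean box for $L$ with $I\subset[-a,a]$. For $1\le j\le p$, let $I_j=\{t:\gamma_j(t)-c_j\in I\}$. Then $I_j\times Q'$ is a clean box for $L^c$ with the same charge as $Q$.
\end{prop}

\begin{proof}
Let $\cW$ be the cubical complex spanned by the lattice points with $r_1\ge\dots\ge r_p$ and $r_j-c_j\in I$. Its two \emph{ends} are the subcomplexes where $r_j-c_j\in\d I$. Since $k>2a$, Lemma~\ref{lem:cableH} shows that over $\cW$,
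\begin{equation}\label{eq:window}
h_{L^\parallel}(r_1,\dots,r_p,s)=h_L(r_j-c_j,s)+\sum_{i<j}(r_i-c_i)-\sum_{i>j}(r_i-c_i).
\end{equation}
Restricting to the path $\gamma$ shows that $I_j\times Q'$ is clean.

Let $f$ be the function associated to $Q$, and define $\hat f$ on $\cW\times Q'$ by substituting $f$ for $h_L$ in \eqref{eq:window}. Then $\hat f$ is affine on each unit cube. It agrees with $h_{L^\parallel}$ over the ends of $\cW$ and over $\d Q'$. So for a path $\beta$ in $\cW$ joining the two ends, $\hat f$ lifts $\beta\times Q'$ to a relative $3$-cycle $P(\beta)$ for $L^\parallel$. The product of any square of $\cW$ with $Q'$ lifts as well. Hence the class of $P(\beta)$ depends only on the homology class of $\beta$ relative to the ends.

Let $\beta_0$ be the restriction of $\gamma$ to $I_j$. Let $\beta_1$ be the straight path on which $r_i=N$ for $i<j$ and $r_i=-N$ for $i>j$, where $N\gg0$. These paths are homologous relative to the ends. Indeed, starting from $\beta_0$, we may raise $r_1,\dots,r_{j-1}$ to $N$ in that order and then lower $r_p,\dots,r_{j+1}$ to $-N$ in that order, staying in $\cW$ throughout.

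We now apply Lemma~\ref{lem:natural} twice. By (H2), there is a quasi-isomorphism from $\cCFL(L)$ to the slice of $\cCFL(L^\parallel)$ containing $\beta_1$. It shifts $r$ by $c_j$, sends generators to generators, and carries $\widetilde Q$ to $P(\beta_1)$. By Lemma~\ref{lem:cableH}, the map of Lemma~\ref{lem:band} sends the generators lying over $\gamma$ to generators, and it carries $P(\beta_0)$ to the lift of $I_j\times Q'$. Therefore
\[
\omega_L(Q)=\langle\omega_{L^\parallel},P(\beta_1)\rangle=\langle\omega_{L^\parallel},P(\beta_0)\rangle=\omega_{L^c}(I_j\times Q').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cables}]
We show by induction that the saddle graph is finite, and that each of its components is the only one in some clean box of charge $1$. We checked this for $\cB$ at the end of Section~\ref{sec:iota}.

For the inductive step, enlarge $a$ so that Proposition~\ref{prop:transport} applies to all these boxes. The $p$ intervals on which $|\gamma_j(t)-c_j|\le a$ are disjoint. Over the $j$th interval, $h_{L^c}(t,s)$ differs from $h_L(\gamma_j(t)-c_j,s)$ by a function of $t$. There are no saddles elsewhere, since $L'$ has none. So the saddle graph of $L^c$ consists of $p$ disjoint copies of that of $L$, with the edges in the $r$-direction subdivided. Proposition~\ref{prop:transport} supplies the required boxes.

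Equation~\eqref{eq:boxsum} now gives $\kappa=0$ and $\omega_L=\mathbf 1$, and Theorem~\ref{thm:classify} finishes the proof.
\end{proof}

\section{Chain links and the Gorsky--N\'emethi spectral sequence}\label{sec:chains}

\subsection{The links $\cB_n$}

View $\cB_3=\cB$ as an unknot $K_0$ together with a closed chain of two circles, the Bing double, which runs once around the complementary solid torus. We construct $\cB_{n+1}$ from $\cB_n$ as follows. After inserting a half twist in the chain if necessary, we may draw a clasp as a left-handed full twist on two strands. Undo this twist and encircle the two strands by a new unknot $J$. This lengthens the chain by one circle, and $+1$-surgery on $J$ recovers $\cB_n$.

Write $\cB_n=K_0\cup K_1\cup\dots\cup K_m$, with $m=n-1$ and the chain in cyclic order. Let $\ell_j=\pm1$ be the sign of the clasp between $K_j$ and $K_{j+1}$, with indices modulo $m$. The two clasps of $\cB$ have opposite signs. The construction replaces a clasp of sign $\ell$ by two of signs $\ell',\ell''$ with $\ell=-\ell'\ell''$. So for any orientation,
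\begin{equation}\label{eq:signs}
\ell_1\cdots\ell_m=(-1)^{m-1},
\end{equation}
and $\bH(\cB_n)=\Z^n$. Deleting $K_i$ with $i\ge1$ leaves the split union of $K_0$ and an open chain, and an open chain is a connected sum of Hopf links.

\begin{lem}\label{lem:Bn}
Each $\cB_n$ is a hyperbolic L-space link.
\end{lem}

\begin{proof}
The twice-punctured meridian disks of the solid torus cut the complement into $m$ pieces. Each is a Whitehead link complement, or its mirror, cut along a thrice-punctured sphere. Such pieces glue to a hyperbolic manifold by \cite{Adams}; see also \cite{KPR}.

The link $\cB_3$ is an L-space link \cite{Liu}. For $\cB_{n+1}$, give $J$ framing $1$ and the other components large framings. Surgery on a sublink containing $J$ is a large surgery on a sublink of $\cB_n$. The other sublinks are L-space links by (H5). The framing matrix is positive definite, so (H4) applies.
\end{proof}

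Write $\|s\|=\sum_i|s_i|$.

\begin{lem}\label{lem:Bnheight}
Let $m\ge3$, and let $s=(s_0,\dots,s_m)\in\{-1,0,1\}^n$ be nonzero. Then $h(s)=h(0)-2+\|s\|$ in each of the following cases.
\begin{enumerate}
\item At most two of $s_1,\dots,s_m$ are nonzero.
\item $\ell_1=\ell_2=1$, $s_3=1$, $s_j=0$ for $j>3$, and $(s_1,s_2)\ne(1,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{OSNorm}, twice the largest $i$th Alexander grading in $\widehat{\mathit{HFL}}(\cB_n)$ is $1$ plus the Thurston norm of the class dual to the $i$th meridian. Each component bounds a twice-punctured disk, so this largest grading is $1$. In particular, $Z_i$ is an isomorphism on $M$ in gradings $s_i\geq1$, and the formula for $H$ in (H2) holds as soon as $s_i\ge1$.

Put $u_j=\frac12(\e_j+\ell_j\e_{j+1})$ and
\[
V=\Bigl\{\sum_{j=1}^m\varepsilon_ju_j:\varepsilon_j=\pm1\Bigr\}.
\]
The coordinate sums of the points of $V$ all have the same parity. Fix $i\ge1$. By (H5), the module of $\cB_n\setminus K_i$ is generated in a single height, in the gradings $\sum_{j\ne i-1,i}\pm u_j$. After the shift in (H2), these become the points $z\in V$ with $z_i=1$. By \eqref{eq:signs}, $\e_i$ is one of them: take $\varepsilon_i=1$ and $\varepsilon_j=-\ell_{j-1}\varepsilon_{j-1}$ for $j\neq i$. Thus
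\begin{equation}\label{eq:slice}
h(s)=h(\e_i)+\min_{z\in V,\ z_i=1}\|s-z\|\qquad\text{when }s_i=1.
\end{equation}

Since $\cB_n\setminus K_i$ splits off $K_0$, (H1) and (H2) give $h(s_0,s')=h(0,s')+|s_0|$ for all $s'\neq0$. If also $h(\e_0)=h(0)+1$, then $Z_0$ would be an isomorphism on $M$ in all gradings with $s_0\ge0$. This would force $\widehat{\mathit{HFL}}$ to vanish in grading $s_0=1$, which is false. So $h(\pm\e_0)=h(0)-1$. For $i\geq1$ we then have $h(\e_i)=h(\e_0+\e_i)-1\le h(\e_0)$, so $h(\e_i)=h(0)-1$.

Case (1) now follows from \eqref{eq:slice}, parity and (H1). For (2), suppose that $z\in V$ has $z_3=1$ and $z_2\ne0$. Then $\varepsilon_2=\varepsilon_1=1$, so $z_2=1$ and $z_1\ge0$. Hence the three points $\e_3\pm\e_1\pm\e_2$ other than $\e_1+\e_2+\e_3$ are not in $V$. By parity, the minimum in \eqref{eq:slice} is $2$ at each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
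The case $n=3$ was treated in Section~\ref{sec:iota}, so let $n\ge4$. Let $Q$ be the box $[-1,1]^3$ in the coordinates $s_0,s_1,s_2$, with the other coordinates zero. By Lemma~\ref{lem:Bnheight}, $Q$ is clean and $f(0)=h(0)-2$. Proposition~\ref{prop:central} gives $\omega_{\cB_n}(Q)=1$, so the complex is not formal. Every three-component sublink is either split or has a nonzero linking number, so none is $\cB$.
\end{proof}

\subsection{A nonzero higher differential}

The Gorsky--N\'emethi spectral sequence of a link comes from the iterated cone of the maps $Z_i$ on $\cCFL$. In our notation, this cone is the quotient of $\cK(\cCFL)$ by all the $\theta_{W_i}$, filtered by exterior degree.

\begin{proof}[Proof of Theorem~\ref{thm:GN}]
Let $L=\cB_{m+1}$ with $m=n-2\ge3$, oriented so that $\ell_1=\ell_2=1$. Let $L^+$ be the connected sum of $L$ along $K_0$ with a positive Hopf link, and write $Z_*$ for the $Z$ variable of the new component. By (H5), $L^+$ is an $n$-component L-space link, and its complex is quasi-isomorphic to $C\otimes_{\bF[W_0,Z_0]}M_{\mathrm{Hopf}}$, where $C=\cCFL(L)$.

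The map $Z_*\colon C\otimes b\to C\otimes a$ is multiplication by $W_0$. So one Alexander graded summand of the iterated cone for $L^+$ is $\cK(C)\otimes_\Lambda\Lambda^+$, where $\Lambda^+$ is the exterior algebra on the $\theta_v$ with
\[
v\in\cV^+=\{W_0,Z_0,Z_1,\dots,Z_m\}.
\]
We may replace $\cK(C)$ by a minimal model. The $E^2$ page is then the homology of $(M\otimes\Lambda^+,d_1)$, and the next differential is induced by $d_3$. It suffices to find a $d_1$-cycle $y$ such that $d_3y$ is not a $d_1$-boundary.

Let $x=U^{-1}m_0$. By Lemma~\ref{lem:Bnheight}, $vx\in M$ for every variable $v$. So $y=\sum_{v\in\cV^+}vx\,\theta_v$ is a $d_1$-cycle in $M\otimes\Lambda^+$. Let $G$ range over the three sets $\{W_0,Z_0,Z_i,Z_j\}$ with $1\le i<j\le3$. Let $\lambda$ be the linear functional which adds up the coefficients of the three vectors $U^{-1}Gx\,\theta_G$.

We claim that $\lambda\circ d_1=0$. The only basis vectors that could contribute are $U^{-1}G'x\,\theta_{G'}$, where $G'$ is a three-element subset of some $G$. If $G'=\{W_0,Z_0,Z_i\}$, this vector contributes twice. Otherwise $G'x$ is a generator by Lemma~\ref{lem:Bnheight}(1), so $U^{-1}G'x\notin M$. This proves the claim.

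On the other hand,
\[
\lambda(d_3y)=\Bigl\langle d_3,\ \sum_G\sum_{v\in G}(vx,G\setminus v)\Bigr\rangle.
\]
Adding $\sum_G\d(x,G)$ to the chain on the right turns it into
\[
P=\sum_{v_0\in\{W_0,Z_0\}}\ \sum_{1\le i<j\le3}(x,\{v_0,Z_i,Z_j\}),
\]
whose boundary lies in $X$. So $\lambda(d_3y)=\langle\omega_L,P\rangle$.

Finally, consider the six cubes $(x,\{v_0,v_1,v_2,Z_3\})$ with $v_i\in\{W_i,Z_i\}$ and $(v_1,v_2)\ne(Z_1,Z_2)$. By Lemma~\ref{lem:Bnheight}, their faces not containing $x$ lie in $X$. Their faces containing $x$ add up to $P+\widetilde Q$, where $Q$ is the box from the proof of Theorem~\ref{thm:hyperbolic}. Hence $\lambda(d_3y)=\omega_L(Q)=1$, and $d_3y$ is not a $d_1$-boundary.
\end{proof}

\end{document}
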